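# High-frequency limit and scaling laws for the Santa Fe limit order book model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-intelligence ("Santa Fe") limit order book model on the whole price line, in which prices move only because orders are placed, executed or cancelled. In 2003, Smith, Farmer, Gillemot and Krishnamurthy found numerically that the long-time diffusion rate of the price scales like $\varepsilon^{1/2}$, where $\varepsilon$ compares the cancellation rate with the market order rate. We prove this law, including convergence of the prefactor to a positive constant as $\varepsilon\to0$. We also show that the mean spread converges to $2-\pi/2$ in natural units. The volatility is identified through a high-frequency limit in which the volumes are fluid and the price is the unique solution of an implicit equation driven by an Ornstein–Uhlenbeck process.

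***Keywords—*** limit order book, market microstructure, zero intelligence, high-frequency limit, invariance principle

***Mathematics subject classification—*** 60F17, 60K35, 91B26

## 1 Introduction

In an order-driven market the price is a by-product of the order flow. Limit orders wait in a book until they are executed or cancelled. The best bid and ask prices move only when an order is placed inside the spread or a best order is removed. A basic aim of scaling limits for order books is to compute the macroscopic price dynamics, in particular the volatility, from the rates of these events.

Rigorous results usually simplify this mechanism. Horst and Paulsen [7], Horst and Kreher [6], and Kreher and Milbradt [10] keep the whole volume profile and allow state dependent order flow. In [10] the limit consists of jump diffusion prices coupled with fluid volumes. In these models, however, the conditional moments of the price changes are prescribed, so the volatility is an input. Other authors let the book move the price, but retain only finitely many queues [1, 2, 8] or one side of the book [11].

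The standard model without these simplifications is the Santa Fe model [3, 15]. Orders have size $v$. On each side, limit orders arrive at $\alpha$ shares per unit price and time, and market orders at $\mu/2$ shares per unit time. Each standing order is cancelled at rate $\delta$. At zero tick size the only dimensionless parameter is $\varepsilon=2\delta v/\mu$. From simulations and dimensional analysis, Smith et al. [15, Table IV] proposed the laws

$$
\bar s=\frac{\mu}{\alpha}f(\varepsilon),\qquad D_\infty\propto\frac{\mu^2\delta}{\alpha^2}\,\varepsilon^{1/2} \tag{1.1}
$$

for the mean spread and the long-time diffusion rate. The exponent $1/2$ does not follow from dimensional analysis. To our knowledge, not even an invariance principle for the price has been proved in this model. Abergel and Jedidi [1] prove one after truncating the book to a finite moving frame. Wakatsuki and Kanazawa [18] solve a kinetic mean-field theory, and report that its scaling for the diffusion constant fails when $\varepsilon$ is small.

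We prove an invariance principle for every $\varepsilon\le1$, and we establish both laws in (1.1) as $\varepsilon\to0$. We also derive the joint high-frequency limit of price and volumes. As in [10], a random price is coupled with fluid volumes, but here the price law is an output of the matching rule.

Mathematically, the exponent has the following origin. Put $n=1/\varepsilon$. In natural units the quotes fluctuate quickly inside a window of length $\pi/2$, outside of which orders accumulate with density $n$. A certain trigonometrically weighted order imbalance is, up to cancellations, a martingale while the quotes stay in the window. Moving the window by $h$ requires a change of about $nh^2$ in this imbalance, whose fluctuations over the lifetime of an order are of size $\sqrt n$. Hence the window moves by $n^{-1/4}$ in time $n$. The main difficulty is to control this motion uniformly in time, so that the limits $t\to\infty$ and $n\to\infty$ can be exchanged.

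Several tools come from the Stigler–Luckock model, which has a fixed price interval and no cancellations. The competitive window and the differential equation for the quote distributions are due to Luckock [13]. Swart [16] used linear functionals with explicit drift and studied books restricted to subintervals. Kelly and Yudovina [9] used monotone comparisons. Recursive descriptions of the law of a zero-intelligence book, related to Lemma A.4, were given by Šmíd [14]. We prove all the versions that we need.

### 1.1 Scaling laws: empirical motivation

Farmer, Patelli and Zovko [5] tested the model on eleven stocks from the London Stock Exchange. Its spread law and its short-time diffusion law explained 96% and 76% of the respective cross-sectional variances. They interpreted these laws as equations of state for a market. Section 3 compares our results with the proposed laws.

### 1.2 Outline of the paper

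Section 2 introduces the model and states the main results, and Section 3 translates them into market units. Section 4 divides the proof into five steps, whose details are given in Section 5. The appendix contains auxiliary lemmas.

**Notation.** Throughout, $n\ge1$, $\Delta:=n^{-1/4}$ and $L:=\pi/2$. Constants $c,C>0$ may change from line to line and do not depend on $n$ unless stated. We write $Y=O_*(a)$ if, for every $r<\infty$, the moment $\mathbb E|Y/a|^r$ is bounded uniformly in $n$ and all other indices. This notation is compatible with sums and products. By Hölder's inequality,

$$
Y_j=O_*((j+1)^C),\quad \nu=O_*(1)\quad\Longrightarrow\quad \sum_{0\le j\le\nu}|Y_j|=O_*(1). \tag{1.2}
$$

## 2 Setup and main result

We measure prices in units of $\mu/(2\alpha)$, time in units of $2v/\mu$, and volume in units of $v$. Prices range over $\mathbb R$.

### 2.1 The initial state

Initially, the asks (sell orders) and bids (buy orders) form independent Poisson processes of intensity $n$ on $(L,\infty)$ and $(-\infty,0)$. We denote the lowest ask at time $t$ by $A_t$ and the highest bid by $B_t$.

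### 2.2 Arrival times and event types

The following events are driven by independent Poisson processes.

- **A.** Asks arrive at rate 1 per unit price on $(B_t,\infty)$, and bids at rate 1 per unit price on $(-\infty,A_t)$.
- **B.** At rate 1 a market buy order removes the lowest ask. At rate 1 a market sell order removes the highest bid.
- **C.** Each standing order is cancelled at rate $1/n$.

To construct the process, let *potential orders* of each type arrive at unit rate on all of $\mathbb R$, with independent exponential lifetimes of mean $n$. Accept those allowed by A. In bounded time there are finitely many market orders, while infinitely many initial orders on each side do not expire. The quotes therefore stay bounded, and the process is well defined. Its law is invariant under $x\mapsto L-x$ with the two sides exchanged. We call this *symmetry*.

### 2.3 State dynamics of the order book

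Let $Q^a_t(x)$ be the number of asks at prices $\le x$, and $Q^b_t(x)$ the number of bids at prices $\ge x$. Then

$$
\begin{aligned}
dQ^a(x)&=\big[(x-B)^+-\mathbb 1(A\le x)-Q^a(x)/n\big]dt+dM^a(x),\\
dQ^b(x)&=\big[(A-x)^+-\mathbb 1(B\ge x)-Q^b(x)/n\big]dt+dM^b(x).
\end{aligned}\tag{2.1}
$$

Here $M^a(x)$ and $M^b(x)$ are martingales with jumps of size 1. Their predictable quadratic variations are obtained by adding the three rates in the respective brackets. The identities hold pathwise for all $x$ simultaneously.

The centred mid price and its moving average are

$$
P_t:=\frac{A_t+B_t-L}{2},\qquad X_t:=\frac1n\int_0^te^{-(t-s)/n}P_s\,ds .
$$

### 2.4 The main result: volatility and spread

Let $Z$ denote a standard Brownian motion.

**Theorem 2.1 (Main result).** *There are numbers $\sigma_n\ge0$ such that, with $D_n:=\sigma_n^2n^{-3/2}$, the following holds.*

*i) For every $n\ge1$, $(N^{-1/2}P_{Nt})_{t\ge0}\Rightarrow\sqrt{D_n}\,Z$ in the Skorokhod topology as $N\to\infty$. Moreover,*
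$$\lim_{s\to\infty}\ \sup_{t\ge0}\big|s^{-1}\operatorname{Var}(P_{t+s}-P_t)-D_n\big|=0 .$$

*ii) As $n\to\infty$, $\sigma_n$ converges to a constant $\sigma\in(0,\infty)$.*

*iii) For all $t\ge0$ and $s\ge n$,*
$$\mathbb E\Big|\frac1s\int_t^{t+s}(A_u-B_u)\,du-\Big(2-\frac\pi2\Big)\Big|\le Cn^{-1/4}.$$

The constant $\sigma$ is determined by the high-frequency limit. Define

$$
p_n(t):=\frac{X_{nt}}{\Delta},\qquad q_n^a(t,y):=\frac{Q^a_{nt}(L+\Delta y)}{n\Delta},\qquad q_n^b(t,y):=\frac{Q^b_{nt}(\Delta y)}{n\Delta}.
$$

To a continuous path $p$ with $p_0=0$ we associate

$$
\begin{aligned}
\ell^a(t,y)&:=\max_{0\le s\le t}e^{s-t}(p_s-y)^+,& q^a(t,y)&:=y-p_t+\ell^a(t,y),\\
\ell^b(t,y)&:=\max_{0\le s\le t}e^{s-t}(y-p_s)^+,& q^b(t,y)&:=p_t-y+\ell^b(t,y).
\end{aligned}\tag{2.2}
$$

Thus $q^a$ and $q^b$ are nonnegative fluid queues. Given a continuous driver $U$, we call $p$ a solution of

$$
\int_{\mathbb R}\big(q^b(t,y)-\ell^a(t,y)\big)\,dy=U_t,\qquad t\ge0, \tag{2.3}
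$$

if the integral converges absolutely and equality holds for every $t$.

**Theorem 2.2 (High-frequency limit).** *Let $dU=-U\,dt+\frac2{\sqrt3}\,dZ$ with $U_0=0$. Almost surely, (2.3) has exactly one solution $p$, and it is adapted to $Z$. As $n\to\infty$,*
$$(p_n,q_n^a,q_n^b)\Rightarrow(p,q^a,q^b)$$
*locally uniformly in $(t,y)$. For each $t>0$, the empirical distributions of $A$ and $B$ over $[0,nt]$ converge weakly, in probability, to the densities $\sin x$ and $\cos x$ on $[0,L]$.*

The proof also shows that $\sigma^2=\lim_{t\to\infty}\mathbb E[p_t^2]/t$. We do not obtain a closed form for $\sigma$, and we prove $D_n>0$ only for all sufficiently large $n$.

## 3 The scaling laws in market units

Undoing the change of units in Theorem 2.1 gives the following form of (1.1).

**Corollary 3.1.** *As $\varepsilon\to0$,*
$$
D_\infty=\Big(\frac{\sigma^2}{4}+o(1)\Big)\frac{\mu^2\delta}{\alpha^2}\,\varepsilon^{1/2},\qquad 
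\bar s=\Big(1-\frac\pi4+O(\varepsilon^{1/4})\Big)\frac\mu\alpha ,
$$
*where $\bar s$ is the expected spread averaged over any period of length at least $1/\delta$.*

**Remark 3.2.** For short lags, [15] proposes the factor $\varepsilon^{-1/2}$ in place of $\varepsilon^{1/2}$. This cannot be the asymptotic law if the lag is sent to zero first. Placements inside the spread alone contribute $(A-B)^3/6$ to the quadratic variation rate of $P$. By Jensen's inequality and Theorem 2.1 iii), the mean rate is at least $(2-\pi/2)^3/6-o(1)$. In market units this is of order $(\mu^2\delta/\alpha^2)\,\varepsilon^{-1}$.

## 4 Sketch of the proof of the main result (Theorem 2.1)

### Step 1: Two linear functionals of the book

Let $w(x):=\sin x$ on $[0,L]$, extended by $0$ to the left and by $1$ to the right. Sums over $a$ and $b$ run over the standing asks and bids. For $\theta\in\mathbb R$ define the weighted imbalance

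$$
\begin{aligned}
\Phi_\theta&:=\sum_bw(b-\theta)-\sum_aw(\theta+L-a)\\
&=\int_\theta^{\theta+L}\big[Q^b(x)\cos(x-\theta)-Q^a(x)\sin(x-\theta)\big]dx .
\end{aligned}\tag{4.1}
$$

For an interval $V=[x_1,x_2]$, put $\kappa:=L/|V|$ and define the weighted volume

$$
\begin{aligned}
N_V&:=|V|\sum_{b\in V}\sin\kappa(x_2-b)+|V|\sum_{a\in V}\sin\kappa(a-x_1)\\
&=|V|\big(Q^b(x_1)+Q^a(x_2)\big)-L\int_V\big[Q^b(x)\sin\kappa(x-x_1)+Q^a(x)\cos\kappa(x-x_1)\big]dx .
\end{aligned}\tag{4.2}
$$

Replacing $Q$ by $M$ in the second lines defines martingales $M^{\Phi_\theta}$ and $M^{N_V}$.

**Lemma 4.1.** *Let $\gamma_V:=w(\kappa(A-x_1))+w(\kappa(x_2-B))$. Then $1\le\gamma_V\le2$, and*

$$
d\Phi_\theta=\big[(A-\theta-L)^+-(\theta-B)^+-\Phi_\theta/n\big]dt+dM^{\Phi_\theta}, \tag{4.3}
$$

$$
dN_V=\Big[|V|\Big(\frac{|V|-L}{L}\gamma_V+\mathbb 1(A>x_2)+\mathbb 1(B<x_1)\Big)-\frac{N_V}n\Big]dt+dM^{N_V}. \tag{4.4}
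$$

*Moreover, $\Phi_\theta$ is nonincreasing in $\theta$, and $N_V\le N_{V'}$ whenever $V\subset V'$.*

### Step 2: Confinement of the quotes, uniformly in time

For $k\ge0$ put $I_k:=[kn,(k+1)n]$ and
$$R_k:=\Big[\min_{I_k}B,\ \max_{I_k}A\Big].$$
The map $\theta\mapsto\Phi_\theta(kn)$ is continuous and decreases from $+\infty$ to $-\infty$. Let $\xi_k$ be the midpoint of its zero set, and put $\xi_{-1}:=0$.

At $\theta=\xi_k$, either both sums in (4.1) vanish or both are positive. In either case $[\xi_k,\xi_k+L]$ meets $[B_{kn},A_{kn}]$.

**Proposition 4.2.** *There are random variables $H_k=O_*(\Delta)$ such that:*

*i) $R_k\subset[\xi_k-H_k,\xi_k+L+H_k]$, $|\xi_{k+1}-\xi_k|\le H_k$, and $|\xi_0|\le H_0$;*

*ii) $\displaystyle\sup_{t\in I_k}\Big(\Big|\int_{kn}^t(A_s-\xi_k-1)ds\Big|+\Big|\int_{kn}^t(B_s-\xi_k-L+1)ds\Big|\Big)=O_*(n\Delta)$;*

*iii) $\min_{I_k}B-\xi_k=O_*(\Delta)$ and $\sup_{t\in I_k}|X_t-\xi_k|=O_*(\Delta)$.*

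### Step 3: Approximate independence of the increments

We compare the book at a suitable stopping time with a shifted copy of the initial book. The resulting error does not grow with the time horizon.

**Proposition 4.3.** *For all $t,s\ge0$ there is, on an extension of the probability space, a random variable $X'_s$ with the law of $X_s$, independent of $(A_u,B_u)_{u\le t}$, such that*
$$X_{t+s}-X_t=X'_s+O_*(\Delta).$$

### Step 4: The high-frequency limit

The interior of the window carries negligible volume.

**Proposition 4.4.** *For all $T,\eta>0$,*
$$
\lim_{y\to\infty}\limsup_{n\to\infty}\mathbb P\Big[\sup_{t\le T}\Big(\int_y^\infty q_n^b(t,z)dz+\int_{-\infty}^{-y}q^a_n(t,z)dz\Big)>\eta\Big]=0 .
$$

The limit equation satisfies a deterministic comparison principle.

**Proposition 4.5.** *Let $p,\tilde p$ solve (2.3) with drivers $U,\tilde U$. Suppose that $q^a(t_0,c)=0$ and that $t\mapsto e^t(U_{t_0+t}-\tilde U_t)$ is constant. Then $p_{t_0+t}\ge c+\tilde p_t$ for all $t\ge0$. In particular, each driver admits at most one solution, also on finite time intervals.*

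These two propositions lead to Theorem 2.2. Comparison also gives nondegeneracy.

**Proposition 4.6.** *The process in Theorem 2.2 satisfies $\sup_{t\ge0}\mathbb E[p_t^2]=\infty$.*

### Step 5: End of the proof

Subtracting the two integrals in Proposition 4.2 ii) and summing over the blocks $I_k$ proves Theorem 2.1 iii).

By symmetry $\mathbb EX_t=0$. Put $s_n(t):=\|X_{nt}\|_2/\Delta$. Proposition 4.3 gives

$$
\big|s_n(t+u)-\big(s_n(t)^2+s_n(u)^2\big)^{1/2}\big|\le C. \tag{4.5}
$$

Taking $u=t$ shows that $f_n(t):=\lim_{i\to\infty}2^{-i}s_n(2^it)^2$ exists and that $|s_n(t)-f_n(t)^{1/2}|\le C$. Applying (4.5) to $2^it$ and $2^iu$ shows that $f_n$ is additive. Being nonnegative, it has the form $f_n(t)=\sigma_n^2t$. Thus

$$
|s_n(t)-\sigma_n\sqrt t|\le C\qquad\text{for all }n\ge1,\ t\ge0. \tag{4.6}
$$

For fixed $t$, Theorem 2.2 and the moment bounds of Proposition 4.2 give $s_n(t)\to\|p_t\|_2$. Hence $\limsup\sigma_n-\liminf\sigma_n\le2C/\sqrt t$ for every $t$. So $\sigma_n$ has a finite limit $\sigma$, and $|\|p_t\|_2-\sigma\sqrt t|\le C$. Proposition 4.6 yields $\sigma>0$, which proves ii).

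For i), fix $n$ and let constants depend on it. By Proposition 4.3 and (4.6),
$$\|X_{2t}\|_4\le\big(2\|X_t\|_4^4+6\|X_t\|_2^4\big)^{1/4}+C\le2^{1/4}\|X_t\|_4+C\sqrt t,\qquad t\ge1 .$$
Iterating, and using Proposition 4.3 again, gives $\|X_{t+u}-X_t\|_4\le C\sqrt u$ for $u\ge1$. The diffusively rescaled linear interpolations of $(X_{kn})_k$ are therefore tight.

By Proposition 4.3 and (4.6), every limit has independent centred increments with variance $D_n$ per unit time. It is continuous, so it has the law of $\sqrt{D_n}Z$. Finally, $\sup_{I_k}|P_t-X_{kn}|=O_*(1)$. This transfers the invariance principle to $P$, and together with Proposition 4.3 and (4.6) it gives the variance statement. ∎

## 5 Proofs

**Proof of Lemma 4.1.** The drift of a functional $F=\sum_af(a)+\sum_bg(b)$ is
$$\int_B^\infty f-f(A)+\int_{-\infty}^Ag-g(B)-F/n .$$
We omit the last term in the following computations.

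Note that $\int_{-\infty}^xw=1-w(L-x)+(x-L)^+$. For $\Phi_0$, the bids contribute $1-w(L-A)+(A-L)^+-w(B)$. The asks contribute $-[1-w(B)+B^--w(L-A)]$. The sum gives (4.3), and general $\theta$ follows by translation.

For $N_V/|V|$, the bids contribute
$$\kappa^{-1}w(\kappa(A-x_1))-w(\kappa(x_2-B))+\mathbb 1(B<x_1).$$
Adding the symmetric term gives (4.4). The two arguments in $\gamma_V$ have sum at least $L$, and $w(u)+w(L-u)\ge1$. Hence $\gamma_V\ge1$.

Monotonicity of $\Phi_\theta$ is clear. That of $N_V$ holds because $l\sin(Ld/l)$ increases in both $d$ and $l$ for $0\le d\le l$. ∎

### 5.1 Proof of Proposition 4.2

For $k\ge0$ define
$$
m_k(x):=\sum_{i=a,b}\sup_{t\in I_k}|M^i_t(x)-M^i_{kn}(x)|,\qquad G_k:=1+\sum_{i=0}^k\frac{|R_i|}{(k-i+1)^2},
$$
and put $m_{-1}(x):=|Q^a_0(x)-n(x-L)^+|+|Q^b_0(x)-nx^-|$. Integration by parts gives
$$\Big|\int_{kn}^te^{-(t-s)/n}dM^i_s(x)\Big|\le2m_k(x),\qquad t\in I_k.$$
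We use this bound whenever we solve (4.3) or (4.4) by variation of constants. As it is pathwise, $\theta$ and $V$ may be random.

**Step 1: The imbalance has a definite slope.** Let $g(h):=\min(h,h^2)$. We claim that, for all $\theta\in\mathbb R$, $h>0$ and $k\ge0$,

$$
\Phi_\theta(kn)-\Phi_{\theta+h}(kn)\ge c\,n\,g(h)-C\sup_{\theta\le x\le\theta+h+L}\int_x^{x+1}m_{k-1}. \tag{5.1}
$$

For $k=0$, replacing the initial book by its mean turns the left side into $n\int_\theta^{\theta+h}w(|z|)dz\ge cng(h)$. The error is bounded using (4.1).

Let $k\ge1$. Apart from cancellations, the nonnegative process $\Phi_\theta-\Phi_{\theta+h}$ has drift
$$\int_\theta^{\theta+h}\big[\mathbb 1(A>z+L)+\mathbb 1(B<z)\big]dz\ge h-L .$$
Integration over $I_{k-1}$ proves (5.1) for $h\ge2L$. By monotonicity it remains to treat $h\le1$.

For $y\in[\theta+h/4,\theta+h/2]$ put $V_y:=[y,y+L+h/4]$. Then

$$
\Phi_\theta-\Phi_{\theta+h}\ge c\,h\,N_{V_y}. \tag{5.2}
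$$

Indeed, a bid $b\in V_y=[x_1,x_2]$ has weight $\int_\theta^{\theta+h}w'(b-z)dz$ on the left.

- If $b<\theta+h$, the integrand is at least $\cos1$ on $[\theta,\theta+h/4]$.
- If $b\ge\theta+h$, it is at least $\sin(x_2-b)$ on $[\theta+3h/4,\theta+h]$.

In both cases the weight is at least $ch$ times the weight in $N_{V_y}$. Asks are treated symmetrically.

By (4.4),
$$N_{V_y}(kn)\ge cnh-C\Big(m_{k-1}(y)+m_{k-1}(y+L+h/4)+\int_{V_y}m_{k-1}\Big).$$
Insert this in (5.2) and average over $y$ to obtain (5.1).

**Step 2: Confinement.** Take $Y_k\ge1$ from Lemma A.2, and let $H_k$ be the smallest positive solution of

$$
g(H_k)=C_1Y_kn^{-1/2}(H_k+G_k)^{3/4}, \tag{5.3}
$$

where $C_1$ is a large constant. Put $\theta:=\xi_k+H_k$ and $\mathfrak m:=Y_k\sqrt n\,(H_k+G_k)^{3/4}$. By (5.1) and Lemma A.2,
$$\Phi_\theta(kn)\le-(cC_1-C)\mathfrak m.$$
If $t\in I_k$ and $A\le\theta+L$ on $[kn,t)$, then (4.3) gives, for $C_1$ large,
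$$\Phi_\theta(t)\le e^{-1}\Phi_\theta(kn)+C\mathfrak m<0.$$
But $\Phi_\theta(t)<0$ forces $A_t<\theta+L$. Thus $A$ cannot reach $\theta+L$ during $I_k$. Together with the symmetric argument, this shows

$$
\Phi_{\xi_k+H_k}<0<\Phi_{\xi_k-H_k}\qquad\text{throughout }I_k. \tag{5.4}
$$

The inequalities in i) follow. For the last one use $[0,L]\subset R_0$.

It remains to estimate $H_k$. From (5.3) and Young's inequality, $H_k\le G_k/8+CY_k^4$. Since $|R_k|\le L+2H_k$, we obtain
$$
|R_k|\le\frac13\sum_{i<k}\frac{|R_i|}{(k-i+1)^2}+CY_k^4 .
$$
Induction in each $L^r$ shows that $|R_k|$, $G_k$ and $H_k$ are $O_*(1)$. Now (5.3) gives $g(H_k)=O_*(n^{-1/2})$, and hence $H_k=O_*(\Delta)$.

**Step 3: The weighted volume in the window.** Fix $k$. For $0\le j\le k$ and $u\in[\Delta,2\Delta]$ put
$$\rho_j:=H_{k-j}+\dots+H_k,\qquad V_j(u):=[\xi_k-\rho_j-u,\ \xi_k+L+\rho_j+u].$$
These intervals increase with $j$, and $V_j(u)\supset R_{k-j}$. The indicators in (4.4) therefore vanish for $V_j(u)$ on $I_{k-j}$. On this block, drift and noise add at most
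$$
E_j(u):=C|V_j(u)|\Big(n(\rho_j+\Delta)+\sum_{x\in\partial V_j(u)}m_{k-j}(x)\Big)+C\int_{V_j(u)}m_{k-j}
$$
to the discounted initial value of $N_{V_j(u)}$. Iterating backwards in time and using $N_{V_j}\le N_{V_{j+1}}$ gives
$$
\sup_{I_k}N_{V_0(\Delta)}\le C\sum_{j=0}^ke^{-j}E_j(u)+Ce^{-k}N_{V_k(u)}(0).
$$

We average over $u$. Since $\sqrt n/\Delta=n\Delta$, Lemma A.2 shows that the average of $E_j$ is $O_*((j+1)^Cn\Delta)$. By Lemma A.1 and $|\xi_k|\le2\rho_k$, we have $N_{V_k(2\Delta)}(0)=O_*((k+1)^2n\Delta)$. Hence
$$\sup_{I_k}N_{V_0(\Delta)}=O_*(n\Delta).$$

**Step 4: The unweighted volume.** Write $V_0(\Delta)=[x_1,x_2]$ and $x_0:=\xi_k+L/2$. Bids in $[x_1,x_0]$ and asks in $[x_0,x_2]$ have weight at least 1 in $N_{V_0(\Delta)}$.

If some bid lies above $x_0$, then so do all asks. The ask sum in $\Phi_{\xi_k+H_k}$ is then at most $N_{V_0(\Delta)}$. By (5.4), the same holds for the bid sum. If $H_k\le1/2$, every bid above $x_0$ has weight at least $\sin(\pi/4-1/2)$ in that sum. So $Q^b(x_1)\le CN_{V_0(\Delta)}$ on this event.

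On the complementary event we use the bound $Q^b(x_1)=O_*(n)$ from Lemma A.2 and $\mathbb 1(H_k>1/2)\le2H_k$. Altogether,

$$
\sup_{t\in I_k}Q^b_t(x_1)=O_*(n\Delta). \tag{5.5}
$$

**Step 5: Time averages.** Let $\beta:=\min_{I_k}B$, so that $\beta\ge x_1+\Delta$. For $x\in[x_1,\beta]$ and $t\in I_k$, equation (2.1) gives
$$
\Big|\int_{kn}^t(A_s-x-1)ds\Big|\le2\sup_{I_k}Q^b(x_1)+m_k(x).
$$
Averaging over $x\in[x_1,x_1+\Delta]$ proves ii) for $A$, and symmetry gives it for $B$. Averaging instead over $[\beta-\Delta,\beta]$ proves the same estimate with $\beta$ in place of $\xi_k$. Comparing the two gives $\beta-\xi_k=O_*(\Delta)$.

Finally, ii) implies $\sup_{u\in I_j}|\int_{jn}^u(P_s-\xi_j)ds|=O_*(n\Delta)$. Split the integral defining $X_t$ into blocks, integrate by parts and use i). This gives
$$\sup_{I_k}|X_t-\xi_k|\le\sum_{j\le k}e^{-(k-j)}O_*((k-j+1)\Delta)=O_*(\Delta).\qquad∎$$

### 5.2 Proof of Proposition 4.3

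**Step 1: A time at which the bid is low.** Put $k:=\lfloor t/n\rfloor$ and
$$
\tau:=\inf\{u\ge t:\ B_u\le X_t+\Delta\,((u-t)/n)^2\},\qquad\nu:=\lfloor\tau/n\rfloor-k .
$$
If $j\ge2$ and $\nu\ge j+2$, then $\min_{I_{k+j}}B-X_t\ge\Delta(j-1)^2$. The left side is $O_*(j\Delta)$ by Proposition 4.2. Markov's inequality gives $\nu=O_*(1)$, and hence $B_\tau\le X_t+O_*(\Delta)$.

For $-1\le j\le k$, Proposition 4.2 and (1.2) provide variables $S_j=O_*((k-j+1)\Delta)$ with two properties:

- All quotes during $[(jn)^+,\tau]$ lie in $[X_t-S_j,\ X_t+L+S_j]$.
- $|\xi_i-X_t|\le S_j$ for $j\le i\le k+\nu$.

Let $A^*_u:=\max_{[u^+,\tau]}A$ for $u\le \tau$. Summing over blocks gives
$$
\bar A:=\frac1n\int_{-\infty}^\tau e^{-(\tau-u)/n}A_u^*\,du\le X_t+L+O_*(\Delta).
$$

Call an order *revealed* if it has been a best quote by time $\tau$. Let $J$ be the number of revealed bids in the book at time $\tau$. If such a bid arrived in block $j$, its price lies between $X_t-S_{j\wedge k}$ and $B_\tau$. Here $j=-1$ refers to the initial book. Lemma A.1 and (1.2) therefore give
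$$J=\sum_{j\le k}O_*\big(n\Delta(k-j+1)^{-2}\big)+O_*(n\Delta)=O_*(n\Delta).$$

**Step 2: Domination by a fresh book.** Let $\mathcal G$ be generated by $\tau$, the quote path up to $\tau$, and the revealed orders standing at time $\tau$. By Lemma A.4, the unrevealed asks and bids are conditionally independent Poisson processes.

The expected number of unrevealed asks below $x$ is
$$\int_{-\infty}^\tau e^{-(\tau-u)/n}(x-A_u^*)^+du\ge n(x-\bar A).$$
The expected number of unrevealed bids above $x$ is at most $n(B_\tau-x)^+$.

Transform the two processes by these mean functions. This gives independent unit rate Poisson processes $(\Gamma_i)$ and $(\Gamma'_i)$, independent of $\mathcal G$. The $i$-th best ask and bid in the book satisfy
$$
a_i\le\bar A+\Gamma_i/n,\qquad b_i\le B_\tau-\Gamma'_{(i-J)^+}/n,\qquad\Gamma'_0:=0 .
$$

Prepend $J$ fresh standard exponential gaps to $\Gamma'$. The result $\Gamma''$ is again a unit rate Poisson process, independent of $(\mathcal G,\Gamma)$. With
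$$\theta:=\max\{\bar A-L,\ B_\tau+\Gamma''_J/n\}\le X_t+O_*(\Delta),$$
we have $a_i\le\theta+L+\Gamma_i/n$ and $b_i\le\theta-\Gamma''_i/n$ for all $i$. The book with asks $L+\Gamma_i/n$ and bids $-\Gamma_i''/n$ has the initial law and is independent of $\mathcal G$.

Apply Lemma A.3 and the strong Markov property. We obtain a copy $(A',B')$ of the original quote process, independent of $\mathcal G$, with
$$A_{\tau+u}\le\theta+A'_u,\qquad B_{\tau+u}\le\theta+B'_u\qquad\text{for all }u\ge0 .$$
The shift $\theta$ depends on the fresh book. This is harmless: conditionally on $\mathcal G$, $\theta$ and the fresh book, the shifted-back process has the model's law started from that book.

It follows that $X_{\tau+u}\le\max(X_\tau,\theta)+X'_u$. By Proposition 4.2 and (1.2), the oscillation of $X$ on $[t,\tau]$ is $O_*(\Delta)$. So is that of $X'$ on $[(s-\tau+t)^+,s]$. Therefore, whether or not $t+s\ge\tau$,

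$$
X_{t+s}-X_t\le X'_s+O_*(\Delta). \tag{5.6}
$$

**Step 3: A two-sided coupling.** Symmetry gives the reverse of (5.6) under a second coupling. Conditionally on the quote path up to time $t$, couple $X_{t+s}-X_t$ with the law of $X_s$ by quantiles.

On $\mathbb R$, the quantile coupling minimizes the expectation of every nonnegative convex function of the difference [17, Section 2.2]. Applying this to $(z^+)^r$ and $(z^-)^r$ shows that it satisfies both one-sided bounds. The conditional law of the second variable is always that of $X_s$, which gives the independence. ∎

### 5.3 Proofs of Propositions 4.4 and 4.5

By Proposition 4.2, for fixed $T$ the event
$$\Omega_K:=\{-K\Delta<B_s<A_s<L+K\Delta\text{ for all }s\le nT\}$$
has probability tending to 1 as $K\to\infty$, uniformly in $n$.

**Proof of Proposition 4.4.** By symmetry it suffices to treat bids on $\Omega_K$. For dyadic $h\le1/2$ put $x_1:=K\Delta+h$ and $x_2:=K\Delta+L$.

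Run an initially empty *restricted book* using the same market orders and the same potential orders in $(x_1,x_2)$. When one of its sides is empty, its quote is $x_1$ or $x_2$, respectively, and market orders against that side are lost.

On $\Omega_K$, every true bid above $x_1$ belongs to the restricted book, and every restricted ask belongs to the true book. Indeed, these inclusions imply that both restricted quotes are at least the true ones, so placements preserve them. Cancellations and removals of best orders preserve them as well.

For the restricted book, with quotes $\hat A,\hat B$, define
$$
\begin{aligned}
\Psi^b&:=\sum_b\sin(b-x_1+h)-\sum_a\sin(x_2-a),\\
\Psi^a&:=\sum_a\sin(x_2-a+h)-\sum_b\sin(b-x_1).
\end{aligned}
$$
When $\Psi^b>0$ there is a bid, and the drift of $\Psi^b$ without cancellations is
$$
\cos h-\cos(\hat A-x_1+h)-\sin(\hat B-x_1+h)-1+\cos(x_2-\hat B)+\sin(x_2-\hat A).
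$$
Since $x_2-x_1+h=L$, this equals $-\gamma$, where $\gamma:=1-\cos h$. Hence, with $M$ the martingale part,
$$\Psi_t^b\le1+\sup_{s\le t}\big(M_t-M_s-\gamma(t-s)\big).$$

Stop when $5nT$ potential orders have arrived with prices in $[0,2]$. With probability tending to 1, this happens after time $nT$. Before stopping, and for large $n$, we have $d\langle M\rangle\le C_T\,dt$. Lemma A.5 and symmetry bound the expected supremum of the stopped process $\Psi^a+\Psi^b$ on $[0,nT]$ by $C_Th^{-2}\log(2+nh^4)$.

All weights in $\Psi^a+\Psi^b$ are nonnegative. Bids in $(x_1,x_1+h]$ have weight at least $ch$. For $h=1/2$, all bids have weight at least $c$. Thus, for $y\ge K+2$ and large $n$, the true book satisfies
$$
\sqrt n\int_y^\infty q^b_n\,dz=\sum_b(b-y\Delta)^+\le C\sum_{h\ge(y-K)\Delta/2}(\Psi^a+\Psi^b)^{(h)} .
$$
The expected supremum of the stopped right side is at most $C_T\sqrt n\,(y-K)^{-2}\log(y-K)$. The claim follows. ∎

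**Proof of Proposition 4.5.** Since $q^b-\ell^a=\ell^b-q^a$, equation (2.3) says that, for every $\theta$,

$$
\int_\theta^\infty q^b\,dy-\int_{-\infty}^\theta q^a\,dy=U+\int_\theta^\infty\ell^a\,dy-\int_{-\infty}^\theta\ell^b\,dy. \tag{5.7}
$$

For $i=a,b$, the function $e^t\ell^i(t,y)$ is nondecreasing in $t$ and increases only when $q^i(t,y)=0$. With $z_t:=e^t(p_t-y)$, (2.2) also gives

$$
e^tq^b(t,y)=\max\Big\{e^sq^b(s,y)+z_t-z_s,\ \max_{s\le r\le t}(z_t-z_r)\Big\},\qquad s\le t. \tag{5.8}
$$

The same formula holds for $q^a$ with $-z$ in place of $z$.

The function $q^a(t_0,\cdot)$ is nondecreasing, 1-Lipschitz, and at least $y-p_{t_0}$. Hence $p_{t_0}\ge c$, $q^a(t_0,y)\le(y-c)^+$ and $q^b(t_0,y)\ge(c-y)^+$.

Fix $c'<c$. Restart the first system at $t_0$, and shift all prices in the second by $c'$. Keep the same notation and put
$$
d_t:=e^t(p_t-\tilde p_t),\qquad d^b:=e^t(q^b-\tilde q^b),\qquad d^a:=e^t(\tilde q^a-q^a).
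$$
At time 0 we have $d_0>0$ and $d^a,d^b\ge0$. It suffices to show that $d$ is nondecreasing, since we may then let $c'\uparrow c$.

Suppose it is not. Then there are $s<t$ with $d_s=\max_{[0,s]}d>0$ and $d<d_s$ on $(s,t]$. By (5.8), $d^a,d^b\ge0$ at time $s$. Choose $\tilde p_s<\theta<\theta'<p_s$. Decrease $t$ so that $\tilde p<\theta<\theta'<p$ on $[s,t]$ and $d_t=\min_{[s,t]}d$. Set
$$F(r):=\int_\theta^\infty d^b(r,y)\,dy+\int_{-\infty}^\theta d^a(r,y)\,dy .$$

On $[s,t]$ we have $q^b>0$ for $y\le\theta'$, and $\tilde q^a>0$ for $y\ge\theta$. So $e^r\ell^b(r,y)$ and $e^r\tilde\ell^a(r,y)$ are constant in $r$ for these respective $y$. Subtracting the two versions of (5.7) gives $F(t)\ge F(s)$.

On the other hand, $d_t=\min_{[s,t]}d$ and (5.8) imply
$$d^i(t,y)\le\big(d^i(s,y)+d_t-d_s\big)^+\le d^i(s,y),\qquad i=a,b .$$
For $y\in(\theta,\theta')$, the queue $q^b$ is not reflected during $[s,t]$, so $d^b(t,y)\le d^b(s,y)+d_t-d_s<d^b(s,y)$. Hence $F(t)<F(s)$, a contradiction.

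Uniqueness follows by taking $t_0=c=0$ and exchanging $p$ and $\tilde p$. The argument applies equally on a finite time interval. ∎

### 5.4 Proof of Theorem 2.2

Fix $T$ and work on $\Omega_K$, with $K$ arbitrary. The symbols $o_P$ and $O_P$ refer to $n\to\infty$ and are uniform in $t\le T$.

Up to time $nT$, only $O_P(n\Delta)$ orders appear in a given price interval of length $O(\Delta)$. Together with Proposition 4.4, this shows that for fixed $y$,

$$
q_n^a(t,y)+q_n^b(t,y)+\int_y^\infty q_n^b\,dz+\int_{-\infty}^yq_n^a\,dz=O_P(1). \tag{5.9}
$$

Also, $M^i_{nt}(x)=O_P(\sqrt n)$ for deterministic bounded $x$, because its quadratic variation is $O_P(n)$.

**Step 1: The quote distributions.** Fix $t$ and put
$$u_n(x):=\frac1n\int_0^{nt}\mathbb 1(A_s>x)ds,\qquad v_n(x):=\frac1n\int_0^{nt}\mathbb 1(B_s<x)ds .$$
For $x\in(0,L)$, (2.1) and (5.9) give
$$u_n(x)=t-\int_0^xv_n+o_P(1),\qquad v_n(x)=t-\int_x^Lu_n+o_P(1).$$
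The solutions of the limiting system are $u=t\cos x-c\sin x$ and $v=t\sin x+c\cos x$, with $c\in\mathbb R$. Nonnegativity of $u$ at $L$ and of $v$ at $0$ forces $c=0$. Helly's selection theorem now gives the stated empirical distributions.

**Step 2: The driver.** The quadratic variation rate of $M^{\Phi_0}$ is
$$
\int_{-\infty}^Aw^2+w(B)^2+\int_{-\infty}^{L-B}w^2+w(L-A)^2+O_P(\Delta),
$$
where the last term comes from cancellations. By Step 1, each of the first four terms has limiting time average $\int_0^L\sin^2x\cos x\,dx=1/3$.

The jumps of $n^{-1/2}M^{\Phi_0}_{n\cdot}$ tend to zero uniformly, and its predictable quadratic variation tends to $4t/3$. The martingale functional central limit theorem [4, Theorem 7.1.4] shows that it converges to $\frac2{\sqrt3}Z$. Consequently,
$$U_n(t):=n^{-1/2}\int_0^{nt}e^{s/n-t}dM^{\Phi_0}_s\Rightarrow U_t .$$

**Step 3: The volumes.** Define $p_n^a$ and $p_n^b$ like $p_n$, with $P$ replaced by $A-1$ and $B-L+1$, respectively. Then $p_n=(p_n^a+p_n^b)/2$. Put
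$$
\begin{aligned}
\ell_n^b(t,y)&:=e^{-t}y^++\frac1{n\Delta}\int_0^{nt}e^{s/n-t}\big[\mathbb 1(B_s<\Delta y)+(\Delta y-A_s)^+\big]ds,\\
\ell_n^a(t,y)&:=e^{-t}y^-+\frac1{n\Delta}\int_0^{nt}e^{s/n-t}\big[\mathbb 1(A_s>L+\Delta y)+(B_s-L-\Delta y)^+\big]ds .
\end{aligned}
$$
For fixed $y$, (2.1) gives

$$
q_n^b=p_n^a-y+\ell_n^b+o_P(1),\qquad q_n^a=y-p_n^b+\ell_n^a+o_P(1). \tag{5.10}
$$

The function $e^t\ell_n^i$ is nondecreasing and increases only when $q_n^i=0$. By Skorokhod's reflection lemma, $\ell_n^b$ and $\ell_n^a$ are given by (2.2) with paths $p^a_n$ and $p^b_n$, respectively, up to $o_P(1)$.

Now apply (4.4) to $V=[-K\Delta,L+K\Delta]$. The indicators vanish on $\Omega_K$. By Step 1, the time average of $\gamma_V$ tends to $\pi/4+\pi/4=L$. Since $N_V(0)/(|V|n\Delta)\to2K$, we obtain
$$N_V(nt)/(|V|n\Delta)=2K+o_P(1).$$
By (4.2), (5.9) and (5.10), the left side also equals
$$q_n^b(t,-K)+q_n^a(t,K)+o_P(1)=2K+p_n^a(t)-p_n^b(t)+o_P(1).$$
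Thus $p_n^a$ and $p_n^b$ both equal $p_n+o_P(1)$.

**Step 4: Tightness and identification.** For $s<t$ and $y>0$, (5.10) implies
$$e^tp_n(t)-e^sp_n(s)\le y(e^t-e^s)+e^T\sup_{r\le T}q_n^b(r,y)+o_P(1).$$
Since $q^b_n(r,y)\le\int_{y-1}^\infty q_n^b\,dz$, Proposition 4.4 makes the supremum small for large $y$. The symmetric lower bound also holds, so $(p_n)$ is tight in $C([0,T])$.

Take a subsequence along which $(p_n,U_n)\Rightarrow(p,U)$. By Step 3, the processes $q_n^i,\ell_n^i$ converge jointly to the functions (2.2). Monotonicity in $y$ makes the convergence locally uniform.

We have $\Phi_0(0)=0$ and $n\Delta^2=\sqrt n$. Equations (4.1) and (4.3) therefore give
$$
\begin{aligned}
&\int_0^{L/\Delta}q_n^b\cos(\Delta y)\,dy-\int_{-L/\Delta}^0q_n^a\cos(\Delta y)\,dy\\
&\qquad=U_n+\int_0^K\ell_n^a\,dy-\int_{-K}^0\ell_n^b\,dy+o_P(1).
\end{aligned}
$$
The error comes from the positive-part terms under the integrals defining $\ell_n^i$. It is at most $C_TK^2$ times the fraction of time with $B>L$ or $A<0$, which vanishes by Step 1. Moreover, $\ell^a_n=0$ for $y\ge K$ and $\ell^b_n=0$ for $y\le-K$.

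Proposition 4.4 allows passage to the limit in the integrals on the left, and shows that their limits are finite. We obtain (5.7) with $\theta=0$, which is (2.3).

This proves existence. By Proposition 4.5, the Borel set of solution pairs on $[0,t]$ is the graph of a map $U\mapsto p$, which is therefore measurable. Hence $p$ is adapted, all subsequential limits have the same law, and the whole sequence converges. ∎

### 5.5 Proof of Proposition 4.6

Suppose that $\sup_t\mathbb E[p_t^2]<\infty$, and put $\Lambda:=\limsup_{t\to\infty}p_t$. Then $\Lambda>-\infty$ almost surely, by Fatou's lemma.

The path $p\equiv0$ solves (2.3) only for $U\equiv0$, and $p$ has the same law as $-p$. So there are $t_1,K>0$ with $\mathbb P[p_{t_1}>K]>0$.

If $q^a(t,y)>0$ for all large $t$, then $e^t\ell^a(t,y)$ is eventually constant, and (2.2) gives $\Lambda\le y$. Thus on $\{\Lambda>y\}$ the function $q^a(\cdot,y)$ has arbitrarily large zeros. At any stopping time $\tau$ with $q^a(\tau,y)=0$, Proposition 4.5 gives

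$$
p_{\tau+t}\ge y+\tilde p_t,\qquad t\ge0. \tag{5.11}
$$

Here $\tilde p$ is the solution driven by $Z_{\tau+\cdot}-Z_\tau$, so it is a copy of $p$ independent of the past.

Apply (5.11) at successive zeros at least $t_1$ apart. The conditional Borel–Cantelli lemma shows that $\Lambda\ge y+K$ almost surely on $\{\Lambda>y\}$. As this holds for every rational $y$, we get $\Lambda=\infty$ almost surely.

In particular, the first zero $\tau$ of $q^a(\cdot,y)$ is finite for every $y$. Choose $C$ with $\sup_t\mathbb P[p_t<-C]\le1/2$. Then (5.11) yields
$$\liminf_{t\to\infty}\mathbb P[p_t\ge y-C]\ge1/2\qquad\text{for every }y.$$
This contradicts the bound on the second moments. ∎

## A Auxiliary results

Let $M$ be a square integrable martingale with $M_0=0$, jumps bounded by 1 and continuous $\langle M\rangle$. Then $\exp(\pm\lambda M-\lambda^2\langle M\rangle)$ is a supermartingale for $0<\lambda\le1$, so

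$$
\mathbb P\Big[\sup_t\big(|M_t|-\lambda\langle M\rangle_t\big)>z\Big]\le2e^{-\lambda z}. \tag{A.1}
$$

In particular, $\langle M\rangle\le v$ with $v\ge1$ implies $\sup|M|=O_*(\sqrt v)$.

For $-1\le j\le k$ and $d\ge0$, let $\Lambda_{j,k}(d)$ count the potential orders that

- arrive in $I_j$, or belong to the initial book if $j=-1$,
- have not expired before time $kn$, and
- have price within $d$ of $\xi_j$ (bids) or of $\xi_j+L$ (asks).

**Lemma A.1.** *There are $Y_k=O_*(1)$ such that, for all $j\le k$ and $d\ge0$,*
$$\Lambda_{j,k}(d)\le Y_k\,n(d+\Delta)(k-j+1)^{-3}.$$

*Proof.* The centre $\xi_j$ is known before these orders arrive. So $\Lambda_{j,k}$ is a Poisson process in $d$, with rate at most $4ne^{1-(k-j)}$. A Poisson variable of mean $\lambda$ has $r$-th moment at most $C_r(\lambda+\lambda^r)$, and $n\Delta\ge1$. Doob's inequality for the reverse martingale $\Lambda_{j,k}(d)/d$ therefore gives
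$$\mathbb E\sup_{d\ge\Delta}\big(\Lambda_{j,k}(d)/(nd)\big)^r\le C_re^{-(k-j)}.$$
Multiply by $(k-j+1)^{3r}$ and sum over $j$. ∎

**Lemma A.2.** *There are $Y_k=O_*(1)$ such that, for all $k,d\ge0$ and $|x-\xi_k|\le d$,*
$$
\sup_{I_k}\big(Q^a(x)+Q^b(x)\big)\le Y_kn(d+G_k),\qquad\int_x^{x+1}(m_{k-1}+m_k)\le Y_k\sqrt n\,(d+G_k)^{3/4}.
$$

*Proof.* Consecutive ranges $R_i$ intersect, and $[\xi_i,\xi_i+L]$ meets $R_i$. An ask below $x$ that was accepted in block $j$ therefore lies within $d+C(1+\sum_{i=j^+}^k|R_i|)$ of $\xi_j+L$. Bids are analogous. Summing Lemma A.1 over $j$ gives the first bound. Hence the quadratic variations of $M^a(x)$ and $M^b(x)$ over $I_k$ are at most $CY_kn(d+G_k)$, where we may assume $Y_k\ge1$.

For $\varrho\in\{1,2,4,\dots\}$ define $m^\varrho(z)$ like $m_k(\xi_k+z)$, but stop each martingale when its quadratic variation since time $kn$ reaches $n\varrho$. By (A.1), $m^\varrho(z)=O_*(\sqrt{n\varrho})$. Put
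$$
Y':=\sup_\varrho\ \max_{i\in\mathbb Z,\,|i|\le\varrho}\ n^{-1/2}\varrho^{-3/4}\int_i^{i+1}m^\varrho(z)\,dz .
$$
Then $\mathbb E(Y')^r\le C_r\sum_\varrho\varrho^{1-r/4}<\infty$ for $r>4$.

For a suitable $\varrho$ of order $Y_k(d+G_k)$, no stopping occurs when $|z|\le d+2$. This proves the bound for $m_k$, after enlarging $Y_k$.

For $m_{k-1}$, use $|\xi_k-\xi_{k-1}|+G_{k-1}\le CG_k$. When $k=0$, apply the same summation directly to $m_{-1}(z)=O_*(\sqrt{n(1+|z|)})$. ∎

**Lemma A.3.** *Suppose two books satisfy $Q^a\ge\tilde Q^a$ and $Q^b\le\tilde Q^b$. Equivalently, for every $i$, the $i$-th best ask and bid of the first are at most those of the second. Then their evolutions can be coupled so that this order persists.*

*Proof.* Use the same potential orders and market orders. Instead of lifetimes, attach a common cancellation clock of rate $1/n$ to each rank on each side. Both processes have the correct law.

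If $Q^a(x)=\tilde Q^a(x)$, a removal changes both numbers or neither. An ask accepted by the second book is also accepted by the first, since $B\le\tilde B$. So no event destroys the order on the ask side, and the bid side is symmetric. In bounded time, only finitely many events affect a bounded price interval containing all quotes. Induction over these events completes the proof. ∎

**Lemma A.4.** *Let $\tau$ be a finite stopping time of the quote process, and define $\mathcal G$ as in Section 5.2. Given $\mathcal G$, the unrevealed asks and bids standing at time $\tau$ are independent Poisson processes, with respective intensities*
$$
\int_{-\infty}^\tau e^{-(\tau-u)/n}\mathbb 1\Big(x>\max_{[u^+,\tau]}A\Big)du,\qquad
\int_{-\infty}^\tau e^{-(\tau-u)/n}\mathbb 1\Big(x<\min_{[u^+,\tau]}B\Big)du .
$$

*Proof.* Represent the initial asks and bids as potential orders that arrived at negative times, at prices above $L$ and below $0$ respectively, and survived to time 0. All orders then form one Poisson process $\Pi$.

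Let $\mathcal C\subset\Pi$ be the finite set of revealed orders and market orders up to time $\tau$. Running the dynamics with $\mathcal C$ alone reproduces $\tau$ and the quote path up to $\tau$. Call a finite configuration $\mathsf c$ *closed* if the dynamics run with $\mathsf c$ alone has finite quotes up to a finite stopping time and produces $\mathcal C=\mathsf c$.

For closed $\mathsf c$, let $\mathcal Z(\mathsf c)$ be the set of points that would disturb this path. It consists of market orders before the stopping time, and limit orders that would be accepted and become a best quote by then. For $\mathsf c\subset\Pi$, we have $\mathcal C=\mathsf c$ exactly when $\mathsf c$ is closed and $\Pi\setminus\mathsf c$ avoids $\mathcal Z(\mathsf c)$.

By the multivariate Mecke equation [12, Theorem 4.4], for nonnegative $F$,
$$
\mathbb EF(\mathcal C,\Pi\setminus\mathcal C)=\sum_j\frac1{j!}\int\mathbb 1(\mathsf c\text{ closed})\,\mathbb E\big[F(\mathsf c,\Pi);\ \Pi\cap\mathcal Z(\mathsf c)=\emptyset\big]\lambda^{\otimes j}(d\mathsf c),
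$$
where $\lambda$ is the intensity of $\Pi$. Thus, given $\mathcal C$, the remaining points form a Poisson process with intensity $\lambda$ restricted to the complement of $\mathcal Z(\mathcal C)$.

A remaining ask with arrival time $u$ and price $x$ stands at time $\tau$ exactly when it has not expired and $x>\max_{[u^+,\tau]}A$. Bids are symmetric. This gives the stated intensities. They are $\mathcal G$-measurable and $\mathcal G\subset\sigma(\mathcal C)$, so the claim follows. ∎

**Lemma A.5.** *Let $M$ be as in (A.1), with $d\langle M\rangle\le C_0\,dt$. For $0<\gamma\le1$ and $S>0$,*
$$\mathbb E\sup_{s\le t\le S}\big(M_t-M_s-\gamma(t-s)\big)\le C\gamma^{-1}\log(2+S\gamma^2),$$
*where $C$ depends only on $C_0$.*

*Proof.* Put $t_i:=i\gamma^{-2}$ and
$$W_i:=\sup_{t\ge t_i}\big(|M_t-M_{t_i}|-\gamma(t-t_i)/2\big).$$
By (A.1), $\mathbb P[W_i>z]\le2e^{-c\gamma z}$. The supremum in the statement is at most $\gamma^{-1}+2\max_{i\le S\gamma^2}W_i$. A union bound finishes the proof. ∎
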